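\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{standing}{Standing Assumption}

\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title[Canonical covers of one-dimensional solenoids]
{A short proof of Yi's theorem on canonical covers\\
of one-dimensional generalized solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that Yi's shift of finite type
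covers of one-dimensional generalized solenoids are canonical.
The lift of a conjugacy is given by a single formula, and
the connectedness of an interval takes the place of shift equivalence.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

The one-dimensional generalized solenoids, or $1$-solenoids, of
R.~F.~Williams (\cite{w1,w2}) are inverse limits of expanding maps of
finite graphs. A graph presenting a $1$-solenoid provides a cover of it
by a shift of finite type (SFT), but two graphs may provide
nonconjugate covers.

Yi (\cite{yi}) found that marking periodic orbits removes this
ambiguity. From a $1$-solenoid $(\ov X,\ov f)$ and a nonempty finite
union $\ov\cO$ of periodic orbits, his algorithm builds a mixing SFT
$\Sigma_\cO$ and a semiconjugacy $p_\cO\colon\Sigma_\cO\to\ov X$.
His main theorem (\cite[Theorem 5.2]{yi}) says that a conjugacy $\phi$
of $1$-solenoids with $\phi(\ov\cO)=\ov{\cO'}$ lifts to exactly one
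conjugacy $\tilde\phi\colon\Sigma_\cO\to\Sigma_{\cO'}$.
In this paper we prove all of this directly from the axioms.
The same argument lifts every continuous equivariant map $\phi$
with $\phi^{-1}(\ov{\cO'})\subseteq\ov\cO$, invertible or not.

The only earlier proof that we know is Yi's, and it has three stages.
He builds a new presentation with vertex set $\cO$ and a shift
equivalence to the old one. He uses an expansiveness estimate and
Williams' Ladder Lemma to turn $\phi$ into a shift equivalence of the
new presentations. He then converts this shift equivalence into a pair
of block codes and checks on a dense set that they are mutually inverse.
We replace the three stages by the following observation.
The images of the one-symbol cylinders overlap only within a compact
part of the stable set of the marked orbits, so a \emph{connected} set
avoiding that part has a well-defined symbol. The left half of a
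sequence $w\in\Sigma_\cO$ determines an open unstable arc.
If we cut $w$ far enough to the right, then the image of this arc under
$\phi$ is such a connected set, and its symbol is $\tilde\phi(w)_0$.

The axioms and the covers below are Yi's, and Lemma~\ref{occur} is in
substance Williams' \cite[1.6]{w2}, which Yi quotes and we prove.
We describe the covers by a geometric version of Durand's return words
(\cite{du}). Lemma~\ref{symbol} is a form of the familiar fact that a
Markov coding is ambiguous only at boundaries; compare
\cite[Proposition 2.13]{yi} and the description of the fibers for
one-vertex presentations by Amini, Putnam and Saeidi Gholikandi
(\cite[\S2]{aps}). Combining connectedness with invariant boundaries
is a classical way to verify the Markov property (\cite{ad}); here we
use it to construct a code. There are related lifting theorems of
Krieger (\cite{kr}) for sofic shifts, of Putnam (\cite{pu}) for factor
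maps of Smale spaces, and of Brix, Hume and Li (\cite{bhl}) for
noninvertible systems. We use none of these results. Apart from
elementary topology, we quote only two textbook facts
(\cite[\S4.5]{lm}): some power of an irreducible nonnegative matrix is,
after reordering the indices, a direct sum of positive matrices; and the
edge shift of a primitive graph is mixing.

Section~\ref{S2} draws the consequences of the axioms that we need,
and section~\ref{S3} constructs the covers. Section~\ref{S4} proves
that they are canonical. In Appendix~\ref{SA} we check that our
description gives exactly Yi's covers. Numbered references to
\cite{yi} follow the arXiv version.

\section{Markov maps and their paths}\label{S2}

Let $X$ be a finite graph, the union of edges $e\colon[0,1]\to X$ whose
ends form the vertex set $\cV$, and let $f\colon X\to X$ be continuous.
We write composition as juxtaposition. As in \cite[\S2]{yi},
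$(X,f)$ is a \textbf{presentation} if the following hold.
\begin{enumerate}
\item[Axiom 0.] (\emph{Indecomposability})
$X$ is not a disjoint union of two nonempty closed invariant sets.
\item[Axiom 1.] (\emph{Nonwandering})
Each nonempty open set $U$ meets $f^n(U)$ for some $n\ge1$.
\item[Axiom 2.] (\emph{Flattening})
For some $k\ge1$, $X$ is covered by open sets $U$ for which $f^k(U)$
is homeomorphic to an open interval.
\item[Axiom 3.] (\emph{Expansion})
For some compatible metric $d$ and some $C>0$, $\lambda>1$, we have
$d(f^nx,f^ny)\ge C\lambda^nd(x,y)$ whenever $[x,y]$ is an interval in
an edge and $f^n$ carries it into an edge.
\item[Axiom 4.] (\emph{Nonfolding})
Each $f^n$ is locally injective on $X\setminus\cV$.
\item[Axiom 5.] (\emph{Markov})
$f$ sends vertices to vertices.
\end{enumerate}
It is convenient to write the inverse limit, the
\textbf{$1$-solenoid}, as the space of full orbits
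\[
\ov X=\{x\in X^{\mathbb Z}\mid f(x_i)=x_{i+1}\text{ for all }i\},
\qquad (\ov fx)_i=x_{i+1},
\]
with the metric $\sum_i2^{-|i|}d(x_i,y_i)$. The finite unions of
periodic orbits of $\ov f$ are the sets
$\ov\cO=\ov X\cap\cO^{\mathbb Z}$, where $\cO\subset X$ is finite and
$f(\cO)=\cO$.

\begin{standing}
$(X,f)$ is a presentation, and $\cO\subset X$ is a nonempty finite set
with $f(\cO)=\cO$.
\end{standing}

\begin{notation}
A \emph{path} is a continuous, locally injective map from a
nondegenerate compact interval to $X$. Paths $\gamma,\gamma'$ are
\emph{equivalent} if $\gamma=\gamma'\theta$ for a homeomorphism
$\theta$ of their domains, which may reverse direction. A path
\emph{occurs in} $\gamma$ if it is equivalent to a restriction of
$\gamma$. We use two elementary facts.
\begin{enumerate}
\item[(P1)] Paths are finite-to-one, and a continuous, locally
injective map from an interval to a tree is injective.
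\item[(P2)] If $\gamma=\gamma\theta$ for a path $\gamma$, then $\theta$
is the identity. Indeed the fixed set of $\theta$ is nonempty and
closed, and it is open by local injectivity.
\end{enumerate}
For each edge $e$ and $n\ge0$, the map $f^ne$ is a path: use Axiom 4 in
the interior and (P1) near the two ends. In particular $f$ is
finite-to-one. By Axiom 5, $f^ne$ is a concatenation of whole edges.
A path is \textbf{admissible} if it occurs in some $f^ne$. If $\gamma$
is admissible, then so are $f\gamma$ and the restrictions of $\gamma$.
\end{notation}

\begin{lemma}\label{occur}
If $\gamma$ and $\gamma'$ are admissible, then $\gamma'$ occurs in
$f^n\gamma$ for some $n\ge1$. If $X$ is connected, this holds for all
large $n$.
\end{lemma}
\begin{proof}
Since $X$ is bounded, Axiom 3 shows that the images of an interval
cannot all avoid $\cV$. So the increasing union $\bigcup f^{-n}(\cV)$
is dense, and therefore
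\begin{equation}\label{grow}
\text{for all large $n$, $f^n\gamma$ runs over a whole edge
in the interior of its domain.}
\end{equation}
As $\gamma'$ occurs in an iterate of an edge, it suffices to prove the
lemma for edges.

Write $e\to e'$ if $e'$ occurs in $fe$. In that case some point of the
nonempty open set $\Int e\cap f^{-1}(\Int e')$ returns to this set, by
Axiom 1, and it meets no vertex on the way, by Axiom 5. Thus every
transition $e\to e'$ lies on a cycle, and the transition matrix is a
direct sum of irreducible matrices. Taking a power, we obtain $N\ge k$
and subgraphs $X_1,\dots,X_r$, which partition the edges, such that
$f^N(e)=X_i$ for every edge $e$ of $X_i$. By \eqref{grow}, after
replacing $N$ by a multiple we even have $f^N(\Int e)=X_i$.

Suppose $v\in X_i\cap X_j$, and take $U\ni v$ from Axiom 2. Write
$v=f^N(y)$ with $y$ interior to an edge of $X_i$. Then $f^{N+k}$ embeds
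a short open arc around $y$ in the interval $f^k(U)$, so
$f^{N+k}(X_i)$ contains a neighborhood of $f^k(v)$ in that interval.
So does $f^{N+k}(X_j)$. Applying the finite-to-one map $f^{N-k}$, we see
that $X_i\cap X_j$ is infinite, whence $i=j$.

The connected sets $X_i$ are therefore the components of $X$. Since $f$
is onto, it permutes them, and by Axiom 0 it does so cyclically.
Hence for any edges $e,e'$ we have $e'\subseteq f^n(e)$ for some
$n\ge N$, and for all $n\ge N$ if $r=1$.
\end{proof}

Call $\gamma\colon[0,1]\to X$ an \textbf{$n$-piece} if $\gamma$ and
$f^n\gamma$ are paths and $(f^n\gamma)^{-1}(\cO)=\{0,1\}$.

\begin{lemma}\label{local}
\begin{enumerate}
\item[(1)] There are numbers $\epsilon_n\to0$ such that every connected
subset of $X\setminus f^{-n}(\cO)$ has diameter at most $\epsilon_n$.
\item[(2)] For all large $n$, if two $n$-pieces satisfy
$\gamma(s)=\gamma'(s')$ with $0<s<1$, then $f^n\gamma=f^n\gamma'\theta$
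for a homeomorphism $\theta$ of $[0,1]$ with $\theta(s)=s'$.
\item[(3)] $\cO$ has an open neighborhood $B$ such that every point
whose forward orbit is contained in $B$ belongs to $\cO$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{occur} the increasing union $\bigcup f^{-n}(\cO)$ is
dense. So it has finite subsets which cut the graph $X$ into
arbitrarily small parts.

(2) The union of the images of $\gamma$ and $\gamma'$ has diameter at
most $2\epsilon_n$. For large $n\ge k$ this is below a Lebesgue number
of the cover in Axiom 2. Then $f^k\gamma$ and $f^k\gamma'$ are paths in
one interval $f^k(U)$, so they are embeddings. Each of their images
meets $f^{-(n-k)}(\cO)$ exactly in its two endpoints, and the images
share a point outside that set. So the images coincide, and we take
$\theta=(f^k\gamma')^{-1}f^k\gamma$.

(3) Around the points $o\in\cO$ choose disjoint open trees $T_o$, with
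no vertex in $T_o\setminus\{o\}$. Choose connected open neighborhoods
$B_o\subseteq T_o$ with $f(B_o)\subseteq T_{f(o)}$, and let
$B=\bigcup B_o$. Suppose that the forward orbit of
$y\in B_o\setminus\{o\}$ is contained in $B$. The arc $\gamma$ from $o$
to $y$ in $B_o$ lies in an edge, so it is admissible. If $f^n\gamma$
lies in $B_{f^n(o)}$, then $f^{n+1}\gamma$ is a path in the tree
$T_{f^{n+1}(o)}$ with both ends in $B_{f^{n+1}(o)}$. It is injective by
(P1), so it lies in $B_{f^{n+1}(o)}$. Thus every $f^n\gamma$ lies in
$B$, which contains no whole edge. This contradicts \eqref{grow}.
\end{proof}

\section{Return paths and their SFT covers}\label{S3}

\begin{definition}
A \textbf{return path} is an admissible path $l\colon[0,1]\to X$ with
$l^{-1}(\cO)=\{0,1\}$. Let $\cP_\cO$ contain one return path from each
equivalence class.

For $l\in\cP_\cO$, the finite set $(fl)^{-1}(\cO)$ contains $0$ and $1$
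and cuts $[0,1]$ into closed intervals, on each of which $fl$ is
equivalent to a return path. By (P2), each of these intervals is the
image of a unique embedding $a\colon[0,1]\to[0,1]$ such that
\begin{equation}\label{arrow}
f\,l\,a=l'\in\cP_\cO .
\end{equation}
We regard $a$ as an \emph{arrow} from the \emph{state} $l$ to the state
$l'$; arrows leaving different states count as different. This defines
a directed graph $G_\cO$. Its edge shift, the space of bi-infinite walks
$w=(w_i)_{i\in\mathbb Z}$, is $(\Sigma_\cO,\sigma)$.
\end{definition}

\begin{proposition}\label{finite}
The paths in $\cP_\cO$ cover $X$, and $G_\cO$ is finite and
irreducible. If $X$ is connected, then $\Sigma_\cO$ is a mixing SFT.
\end{proposition}
\begin{proof}
By Lemma~\ref{local}(1) there is $N$ such that every $f^Ne$ visits
$\cO$ at least twice. So return paths exist. For $n\ge N$, the path
$f^ne$ is a concatenation of blocks $f^Ne'$, and each block visits
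$\cO$. A return path occurring in $f^ne$ therefore lies within one block
or two adjacent blocks. Up to equivalence there are finitely many such
pairs of blocks, and finitely many paths $f^ne$ with $n<N$. Each of them
visits $\cO$ finitely often, so $\cP_\cO$ and $G_\cO$ are finite.

By induction on \eqref{arrow}, the intervals into which
$(f^nl)^{-1}(\cO)$ cuts $[0,1]$ are the images of the maps
$a_1\cdots a_n$ given by the walks of length $n$ from $l$, and
$f^nl\,a_1\cdots a_n$ is the last state of the walk. So $f^nl$ is a
concatenation of return paths, and if $l'\in\cP_\cO$ occurs in it, then
a walk of length $n$ leads from $l$ to $l'$. Now apply
Lemma~\ref{occur} with $\gamma=l$. Taking $\gamma'$ to be an edge shows
that the return paths cover $X$. Taking $\gamma'=l'$ shows that $G_\cO$
is irreducible, and primitive if $X$ is connected.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item[(1)] The proposition gives the algorithm (compare
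\cite[Remark 4.9]{yi}). Iterate an edge until a return path $l$ appears,
cut $fl$ at its visits to $\cO$, and repeat with each new path obtained.
The process stops because $G_\cO$ is finite, and it finds all of $G_\cO$
because $G_\cO$ is irreducible.
\item[(2)] Connectedness of $X$ is tacit in \cite{yi}. Without it $f$
permutes several components cyclically, and no cover can be mixing.
We use it for nothing else.
\end{enumerate}
\end{remarks}

\subsection*{The covering map}
For $w\in\Sigma_\cO$, let $w_i$ lead from the state $l_i$ to the state
$l_{i+1}$. For $n\in\mathbb Z$ and $t\in[0,1]$, by \eqref{arrow} there
is a unique orbit $q_n(w,t)\in\ov X$ with
\[
q_n(w,t)_i=l_i\,w_iw_{i+1}\cdots w_{n-1}(t)\qquad(i\le n),
\]
where for $i=n$ the right side means $l_n(t)$. It is continuous in
$(w,t)$, it involves only the symbols $w_i$ with $i<n$, and
\begin{equation}\label{q}
q_{n+1}(w,t)=q_n(w,w_n(t)),\qquad
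\ov f\,q_{n+1}(w,t)=q_n(\sigma w,t).
\end{equation}
Put $A_n(w)=\{q_n(w,t)\mid 0<t<1\}$. This set is connected, and
\begin{equation}\label{A}
A_{n+1}(w)\subseteq A_n(w)\subseteq\{x\in\ov X\mid x_n\notin\cO\}.
\end{equation}

\begin{proposition}\label{cover}
The sets $q_n(w,[0,1])$, $n\in\mathbb Z$, have exactly one common point
$p_\cO(w)$, and $p_\cO\colon\Sigma_\cO\to\ov X$ is a continuous
surjection with $p_\cO\sigma=\ov fp_\cO$. Moreover, each $q_n(w,t)$
equals $p_\cO(v)$ for some $v\in\Sigma_\cO$ with $v_i=w_i$ for all $i<n$.
\end{proposition}
\begin{proof}
The sets are compact and decrease with $n$. For $i\le n$, the $i$th
coordinates of the points of $A_n(w)$ form a connected set avoiding
$f^{-(n-i)}(\cO)$. So by Lemma~\ref{local}(1) the diameters tend to $0$
as $n\to\infty$, uniformly in $w$. Hence $p_\cO$ is well defined and is
the uniform limit of the continuous maps $q_n(\cdot,\frac12)$. It is
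equivariant by \eqref{q}.

The images of the arrows leaving a state cover $[0,1]$. So, starting
from the state $l_n$ and $t_n=t$, we can choose successive arrows $v_j$
and numbers $t_{j+1}$ with $t_j=v_j(t_{j+1})$ for $j\ge n$. Put $v_i=w_i$
for $i<n$. Then $q_j(v,t_j)=q_n(w,t)$ for all $j\ge n$, and so
$p_\cO(v)=q_n(w,t)$.

Finally, let $x\in\ov X$ and $n\in\mathbb Z$. By
Proposition~\ref{finite} there are $w$ and $t$ with $x_n=l_n(t)$. Then
$q_n(w,t)$ lies in the compact set $p_\cO(\Sigma_\cO)$ and agrees with
$x$ in all coordinates $i\ge n$. Letting $n\to-\infty$ shows that
$p_\cO$ is onto.
\end{proof}

\begin{lemma}\label{symbol}
For each $i\in\mathbb Z$ there is a locally constant function $c_i$ on
$\{x\in\ov X\mid x_{i+1}\notin\cO\}$ such that $c_i(p_\cO(w))=w_i$
whenever $p_\cO(w)$ lies in this set.
\end{lemma}
\begin{proof}
By equivariance we may take $i=0$. We first show that
\begin{equation}\label{inj}
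q_0(w,s)=q_0(w',s'),\ 0<s<1\quad\Longrightarrow\quad
l_0=l_0'\text{ and }s=s'.
\end{equation}
Indeed $\gamma=l_{-n}w_{-n}\cdots w_{-1}$ and
$\gamma'=l'_{-n}w'_{-n}\cdots w'_{-1}$ are $n$-pieces with
$f^n\gamma=l_0$, $f^n\gamma'=l_0'$ and $\gamma(s)=\gamma'(s')$.
For large $n$, Lemma~\ref{local}(2) gives $l_0=l_0'\theta$ with
$\theta(s)=s'$. Equivalent members of $\cP_\cO$ are equal, so $l_0=l_0'$,
and $\theta$ is the identity by (P2).

Now let $p_\cO(w)=p_\cO(w')=x$ with $x_1\notin\cO$. Then
$x=q_1(w,t)=q_1(w',t')$ with $t,t'\in(0,1)$. By \eqref{q} and
\eqref{inj}, the arrows $w_0$ and $w_0'$ leave the same state and
$w_0(t)=w_0'(t')$. Their images share an interior point, so $w_0=w_0'$.
Thus the finitely many compact sets $p_\cO(\{w\mid w_0=a\})$, which cover
$\ov X$, are disjoint within $\{x\mid x_1\notin\cO\}$. They are therefore
relatively open there, and we let $c_0=a$ on the set indexed by $a$.
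\end{proof}

\section{Canonical SFT covers}\label{S4}

Let $(Y,g)$ and $\cO'\subset Y$ also satisfy the Standing Assumption.
In this section $\phi\colon\ov X\to\ov Y$ is a continuous map such that
\begin{equation}\label{hyp}
\phi\,\ov f=\ov g\,\phi\qquad\text{and}\qquad
\phi^{-1}(\ov{\cO'})\subseteq\ov\cO .
\end{equation}

\begin{lemma}\label{delay}
There is an integer $m$ such that $x_{i+m}\notin\cO$ implies
$\phi(x)_{i+1}\notin\cO'$, for all $x\in\ov X$ and $i\in\mathbb Z$.
\end{lemma}
\begin{proof}
The compact sets $L_m=\{x\mid\phi(x)_{1-m}\in\cO'\}$ decrease to
$\phi^{-1}(\ov{\cO'})\subseteq\ov\cO$. So one of them lies in the open
set $\{x\mid x_0\in B\}$, where $B$ comes from Lemma~\ref{local}(3).
Since $\ov f(L_m)\subseteq L_m$, for $x\in L_m$ the forward orbit of
$x_0$ is contained in $B$, and hence $x_0\in\cO$. This is the case
$i=-m$, and the others follow by equivariance.
\end{proof}

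\begin{theorem}\label{main}
If $\phi$ satisfies \eqref{hyp}, then exactly one continuous map
$\tilde\phi$ makes the diagram
\[
\begin{CD}
\Sigma_\cO @>\tilde\phi>> \Sigma_{\cO'}\\
@Vp_\cO VV @VVp_{\cO'}V\\
\ov X @>>\phi> \ov Y
\end{CD}
\]
commute, and $\tilde\phi\,\sigma=\sigma\tilde\phi$. If $\phi$ is a
conjugacy with $\phi(\ov\cO)=\ov{\cO'}$, then $\tilde\phi$ is a
conjugacy.
\end{theorem}
\begin{proof}
Let $c_i$ be the functions of Lemma~\ref{symbol} for $(Y,g)$ and $\cO'$.
By \eqref{A} and Lemma~\ref{delay}, $c_i\phi$ is defined on
$A_{i+m}(w)$. This set is connected, so $c_i\phi$ is constant on it.
Let $\tilde\phi(w)_i$ be the constant value:
\[
\tilde\phi(w)_i=c_i\bigl(\phi(q_{i+m}(w,\tfrac12))\bigr).
\]
The formula shows that $\tilde\phi(w)_i$ is continuous in $w$.

Fix $w$. By Proposition~\ref{cover} there are $w^n\in\Sigma_\cO$ with
$p_\cO(w^n)\in A_n(w)$ and $w^n\to w$. Choose \emph{any}
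$v^n\in\Sigma_{\cO'}$ such that
\begin{equation}\label{lift}
p_{\cO'}(v^n)=\phi(p_\cO(w^n)).
\end{equation}
For $n\ge i+m$ we have $p_\cO(w^n)\in A_{i+m}(w)$, and so
$v^n_i=c_i(\phi(p_\cO(w^n)))=\tilde\phi(w)_i$. Thus
$v^n\to\tilde\phi(w)$. It follows that $\tilde\phi(w)\in\Sigma_{\cO'}$,
and \eqref{lift} gives $p_{\cO'}\tilde\phi(w)=\phi p_\cO(w)$ in the
limit. If $\psi$ is any continuous lift of $\phi$, then we may choose
$v^n=\psi(w^n)$, and so $\psi(w)=\tilde\phi(w)$.

The rest follows from uniqueness. The map $\sigma^{-1}\tilde\phi\,\sigma$
is a continuous lift of $\phi$, so it equals $\tilde\phi$. If $\phi$ is
a conjugacy with $\phi(\ov\cO)=\ov{\cO'}$, then $\phi^{-1}$ also has a
lift. Both composites of the two lifts are lifts of identity maps, so
they are identity maps.
\end{proof}

Propositions~\ref{finite} and~\ref{cover} and Theorem~\ref{main}
together give Yi's theorem as stated in section~\ref{S1}.

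\begin{example}
Let $f(t)=2t$ on $\mathbb R/\mathbb Z$, with vertices $0$ and $\frac12$.
For $\cO=\{0\}$ the cover is the full $2$-shift. For
$\cO=\{\frac13,\frac23\}$ the return paths are
$\alpha=[\frac13,\frac23]$ and $\beta=[\frac23,\frac43]$, with
$\alpha\mapsto\beta$ and $\beta\mapsto\alpha\beta\alpha$, so $G_\cO$ has
the matrix
$\left(\begin{smallmatrix}0&1\\2&1\end{smallmatrix}\right)$.
The two covers have different numbers of fixed points, so the marking
matters. Theorem~\ref{main}, with $\phi$ the identity, gives a block
code to each of them from the cover defined by
$\{0,\frac13,\frac23\}$.
\end{example}

\appendix
\section{Relation between Yi's construction and return paths}\label{SA}

This appendix only compares definitions; nothing above depends on it.

Yi's set of paths (\cite[Definition 4.4]{yi}) consists of the paths
$f^N\gamma$, up to equivalence, where $\gamma$ runs over the $N$-pieces.
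His $N$ is chosen so that two $N$-pieces through a common point outside
$f^{-N}(\cO)$ have equivalent images under $f^N$. (Every large $N$ has
this property, by Lemma~\ref{local}(2).) For any such $N$ his set is our
$\cP_\cO$. Indeed, consider the $N$-pieces $l\,a_1\cdots a_N$ given by
the walks in $G_\cO$. By Proposition~\ref{finite} they cover $X$, and
their images under $f^N$ are exactly the members of $\cP_\cO$. Any other
$N$-piece shares a point outside $f^{-N}(\cO)$ with one of them, so it
contributes nothing new.

Yi's graph $X_\cO$ (\cite[Definition 4.6]{yi}) has vertex set $\cO$ and
an edge $\{l\}\times[0,1]$ from $l(0)$ to $l(1)$ for each
$l\in\cP_\cO$. It carries the maps
\[
\rho_\cO(l,t)=l(t),\qquad
f_\cO(l,a(t))=(l',t)\quad\text{for each arrow $a$ from $l$ to $l'$}.
\]
His SFT is the standard cover of $(X_\cO,f_\cO)$, whose symbols are the
subintervals that $f_\cO$ maps onto edges. These are our arrows, so the
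SFT is $\Sigma_\cO$. The standard covering map sends $w$ to the orbit
$(l_i,t_i)_{i\in\mathbb Z}$ with $t_i=w_i(t_{i+1})$. The induced map
$\ov\rho_\cO\colon\ov X_\cO\to\ov X$ sends this orbit to a point which
equals $q_n(w,t_n)$ for every $n$, that is, to $p_\cO(w)$. So the
vertical maps of Theorem~\ref{main} are the vertical composites in
\cite[Theorem 5.2]{yi}.

We also recover the fact that $\ov\rho_\cO$ is a conjugacy
(\cite[Theorem 4.12]{yi}). It is onto because $p_\cO$ is. Let
$\ov\rho_\cO(z)=x$. If $x_0\in\cO$, then $z_0$ is the vertex $x_0$.
Otherwise $z_0=(l_0,s)$ with $0<s<1$, and $x=q_0(w,s)$ for a walk $w$
that follows the past of $z$; then $x$ determines $z_0$ by \eqref{inj}.
By equivariance $x$ determines every $z_i$, so $\ov\rho_\cO$ is
one-to-one.

\end{document}
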